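\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage[a4paper,left=3cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\hb}{\hat{\beta}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\TPP}{\mathrm{TPP}}
\newcommand{\fdp}{\mathrm{fdp}}
\newcommand{\tpp}{\mathrm{tpp}}
\newcommand{\toP}{\xrightarrow{P}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
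\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof that Empirical Bayes Selection with Lasso Statistics Attains the Oracle Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In linear regression with an i.i.d.~Gaussian design and proportionally growing dimensions, the empirical distribution of the Lasso estimates converges to that of a two-groups model. \citet{hw} proposed to select variables by thresholding a kernel-based estimate of the local false discovery rate in this model. Their main theorem says that this procedure has the same limiting false discovery and true positive proportions as an oracle that knows the model. We give a short proof of that theorem. It rests on an exact, finite-sample observation: given their signs and a suitable part of the noise, the nonzero Lasso estimates are independent truncated normal variables. The kernel estimator can then be analyzed by the textbook argument for independent data. The proof uses neither of the two regularity assumptions in the original statement, and it covers every threshold and every bandwidth sequence with $h\to0$ and $ph\to\infty$, where $p$ is the number of variables.
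\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that we observe a matrix $\bX\in\RR^{n\times p}$ and a response
\begin{equation}
\label{eq:model}
Y=\bX\beta+\zeta,\qquad \zeta\sim\calN_n(0,\sigma^2\bI),
\end{equation}
and wish to identify the support $\calS=\{i:\beta_i\neq0\}$ of the unknown vector $\beta$. A selected set $\hat\calS$ is judged by its {\em false discovery proportion} and its {\em true positive proportion},
\[
\FDP=\frac{|\hat\calS\setminus\calS|}{|\hat\calS|},\qquad
\TPP=\frac{|\hat\calS\cap\calS|}{|\calS|},
\]
with $0/0=0$. The selection rules studied here are built from the Lasso estimator,
\begin{equation}
\label{eq:lasso}
\hb=\argmin_{b\in\RR^p}\ \tfrac12\|Y-\bX b\|_2^2+\lambda\|b\|_1 .
\end{equation}

For Gaussian $\bX$ and $n/p$ tending to a constant, \citet{bm} used approximate message passing (AMP) to find the limiting empirical distribution of the pairs $(\hb_i,\beta_i)$. From this limit, \citet{bogdan} and \citet{su} derived the asymptotic FDP and TPP of the rule that selects all nonzero estimates, and \citet{wang} did so for the rule that thresholds $|\hb_i|$. \citet{hw} read the limit as a two-groups model, in which the best ranking of the variables is by the local false discovery rate \citep{efron,suncai}, or equivalently by the ratio of the null density to the marginal density. Their empirical Bayes (EB) procedure replaces the former by a parametric estimate and the latter by a kernel estimate. Their main result \citep[Theorem 4.8]{hw} is that this replacement does not change the limits of FDP and TPP.

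The obstacle is that the kernel estimator is computed from dependent variables, and is then evaluated at those same variables. The proof in \citet{hw}, the only one we know of, goes through twelve auxiliary statements. These include a Gaussian anti-concentration inequality, a union bound over all active sets and signs, smooth approximations of indicators, and an upgrade from pointwise to uniform convergence of the kernel estimator.

Our approach is to remove the dependence by conditioning. The noise $\zeta$ contains a component $\bX W$ in which $W$ has i.i.d.~normal entries. If $\hb_i\neq0$, then changing $W_i$ shifts $\hb_i$ by the same amount and leaves all other estimates untouched, as long as $\hb_i$ keeps its sign. Hence, once the signs and the rest of the noise are given, the nonzero estimates are {\em independent}, and have smooth densities. Consistency of the kernel estimator at the data points then follows from a bias--variance bound and a leave-one-out step.

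The two ingredients of this observation are known. That the Lasso is a truncated multivariate normal given its signs is a consequence of the KKT conditions; see \citet{zhou} and \citet[Lemma 4.1]{lee}. The anti-concentration argument of \citet{bogdan}, which \citet{hw} adapt, starts from the same formula and from a lower bound on its covariance. Splitting off an isotropic Gaussian to obtain a mixture of product measures is an old device of statistical physics, used for example by \citet{bb}, and applied to regression posteriors by \citet{fan} and \citet{mw}. What we add is to combine the two, using the fact that the sign constraints form a product set.

Section \ref{sec:setup} states the setup and the results we quote, and Section \ref{sec:procedures} defines the two selection procedures. The theorem and the three steps leading to it appear in Section \ref{sec:theory}. Section \ref{sec:discussion} compares the argument with the original one, and the Appendix contains the proofs.

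\section{The AMP setup and the existing results we use}
\label{sec:setup}

Fix $\sigma,\lambda>0$, and let $n,p\to\infty$ with $n/p\to\delta\in(0,\infty)$. In \eqref{eq:model}, let $\bX$, $\beta$ and $\zeta$ be independent, let $\bX$ have i.i.d.~$\calN(0,1/n)$ entries, and let the $\beta_i$ be i.i.d.~copies of
\[
\Pi\sim(1-\epsilon)\delta_0+\epsilon\Pi_1,\qquad 0<\epsilon<1,\quad \PP(\Pi_1=0)=0,\quad \EE\Pi^2<\infty .
\]
Write $\eta_\theta(x)=\sign(x)(|x|-\theta)_+$, take $Z\sim\calN(0,1)$ independent of $\Pi$, and put
\[
U=\eta_\theta(\Pi+\tau Z),\qquad w=\PP(U\neq0).
\]
Here $\tau,\theta>0$ solve the state evolution equations
\begin{equation}
\label{eq:se}
\tau^2=\sigma^2+\delta^{-1}\EE(U-\Pi)^2,\qquad \lambda=\theta(1-w/\delta),
\end{equation}
and $\theta$ is denoted $\alpha\tau$ in \citet{hw}. We quote two asymptotic results about the Lasso, both of which are also inputs to the original proof.

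\begin{known}[{\citealp[Theorem 1.5]{bm}}]
\label{thm:A}
For every pseudo-Lipschitz function $\psi:\RR^2\to\RR$, and in particular every Lipschitz one, $p^{-1}\sum_i\psi(\hb_i,\beta_i)\to\EE\psi(U,\Pi)$ almost surely.
\end{known}

Thus the empirical distribution of the pairs converges weakly, almost surely. By the portmanteau theorem,
\begin{equation}
\label{eq:port}
p^{-1}\#\{i:(\hb_i,\beta_i)\in B\}\toP\PP\big((U,\Pi)\in B\big)
\quad\text{whenever}\quad \PP\big((U,\Pi)\in\partial B\big)=0 .
\end{equation}

\begin{known}[{\citealp{bem,mousavi}; see also \citealp[Section 4.1]{mm}}]
\label{thm:B}
In the setup above,
\[
\hat\tau:=\frac{\|Y-\bX\hb\|_2}{\sqrt n\,(1-\|\hb\|_0/n)}\toP\tau,\qquad
\hat\theta:=\frac{\lambda}{1-\|\hb\|_0/n}\toP\theta .
\]
\end{known}

By \eqref{eq:se}, the second limit is the statement $\|\hb\|_0/p\toP w$. This already shows that few nonzero estimates are very small or very large. Indeed, for $0<\Delta<1$ let
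\[
J=J_\Delta=\{x:\Delta\le|x|\le1/\Delta\},\qquad N_\Delta=\#\{i:\hb_i\neq0,\ \hb_i\notin J\}.
\]
Subtracting \eqref{eq:port} with $B=J\times\RR$ from $\|\hb\|_0/p\toP w$ gives
\begin{equation}
\label{eq:trim}
N_\Delta/p\toP e(\Delta):=\PP(U\neq0,\ U\notin J),\qquad\text{and}\quad e(\Delta)\to0\ \text{ as }\Delta\to0 .
\end{equation}

We also use two standard facts about the design. Its operator norm satisfies $\|\bX\|\toP1+\delta^{-1/2}$ \citep{geman}. Its columns are almost surely in general position, in which case, for every $Y$, the minimizer in \eqref{eq:lasso} is unique and the columns in its support are linearly independent \citep[Lemmas 3 and 4]{tib}.

\section{The oracle and empirical Bayes selection procedures}
\label{sec:procedures}

Let $\phi$ be the standard normal density, and for $x\neq0$ let $u(x)=x+\theta\sign(x)$. Away from the atom at zero, the densities of $U$ given $\Pi=0$, given $\Pi\neq0$, and unconditionally are
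\[
q_0(x)=\frac1\tau\phi\Big(\frac{u(x)}{\tau}\Big),\qquad
q_1(x)=\frac1\tau\EE\,\phi\Big(\frac{u(x)-\Pi_1}{\tau}\Big),\qquad
q=(1-\epsilon)q_0+\epsilon q_1 .
\]
They are bounded, positive and continuous on $\RR\setminus\{0\}$, and $\int q=w$. \citet{hw} estimate $q_0$ and $q$ by
\[
\hat q_0(x)=\frac1{\hat\tau}\phi\Big(\frac{|x|+\hat\theta}{\hat\tau}\Big),\qquad
\hat q(x)=\frac1p\sum_{i:\,\hb_i\neq0}\calK_h(x-\hb_i),\qquad
\calK_h(x)=\frac1h\calK\Big(\frac xh\Big).
\]
They take $\calK=\phi$, and remark that any Lipschitz kernel will do. We allow any bounded integrable $\calK$ with $\int\calK=1$, which includes these cases. The bandwidth $h=h_p>0$ is deterministic and satisfies the usual conditions
\begin{equation}
\label{eq:h}
h\to0,\qquad ph\to\infty .
\end{equation}

For $\hb_i\neq0$ put $T_i^*=q_0(\hb_i)/q(\hb_i)$ and $T_i^{EB}=\hat q_0(\hb_i)/\hat q(\hb_i)$, with any convention when a denominator vanishes. At threshold $t>0$, the oracle and the EB procedure select
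\[
\hat\calS^*(t)=\{i:\hb_i\neq0,\ T_i^*\le t\},\qquad
\hat\calS^{EB}(t)=\{i:\hb_i\neq0,\ T_i^{EB}\le t\}.
\]
In terms of the oracle's rejection region $R_t=\{x\neq0:q_0(x)/q(x)\le t\}$, define
\begin{equation}
\label{eq:limits}
r(t)=\int_{R_t}q,\qquad
\fdp^*(t)=\frac{1-\epsilon}{r(t)}\int_{R_t}q_0,\qquad
\tpp^*(t)=\int_{R_t}q_1 .
\end{equation}

\section{Theoretical results}
\label{sec:theory}

We treat the oracle first. The ratio $q/q_0$ is a strictly convex function of $u(x)$, so $R_t$ has finitely many boundary points, and \eqref{eq:port} and \eqref{eq:trim} yield the following.

\begin{proposition}
\label{prop:oracle}
The function $r$ is positive and continuous on $(0,\infty)$, and for every $t>0$,
\[
|\hat\calS^*(t)|/p\toP r(t),\qquad |\hat\calS^*(t)\cap\calS|/p\toP\epsilon\,\tpp^*(t).
\]
\end{proposition}

The analysis of the EB procedure rests on the next lemma, which involves no asymptotics.

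\begin{lemma}
\label{lem:indep}
In the model \eqref{eq:model}, fix $\beta$, a matrix $\bX$ with columns in general position, and $c>0$ with $c\|\bX\|\le\sigma$. On a suitable probability space there is a $\sigma$-field $\calG$, which determines $\hat s=\sign(\hb)$, such that $\hb_1,\dots,\hb_p$ are independent given $\calG$. If $\hat s_i\neq0$, the conditional law of $\hb_i$ is $\calN(m_i,c^2)$ truncated to $\{x:\hat s_ix>0\}$, for some $\calG$-measurable $m_i$.
\end{lemma}

We never need to know the means $m_i$. The average of the conditional densities is regular whatever they are, and Theorem \ref{thm:A} identifies its limit as $q$. This gives consistency of $\hat q$ at the points where the procedure evaluates it.

\begin{proposition}
\label{prop:kde}
Under \eqref{eq:h}, for every $0<\Delta<1$,
\[
\frac1p\sum_{i:\,\hb_i\in J_\Delta}\big|\hat q(\hb_i)-q(\hb_i)\big|\toP0 .
\]
\end{proposition}

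The two propositions combine to give the main theorem.

\begin{theorem}
\label{thm:main}
In the setup of Section \ref{sec:setup} and under \eqref{eq:h}, for every $t>0$ the sets $\hat\calS^{EB}(t)$ and $\hat\calS^*(t)$ differ in $o_P(p)$ elements. For both of them,
\[
\FDP\toP\fdp^*(t),\qquad \TPP\toP\tpp^*(t).
\]
\end{theorem}

\begin{remark}
\label{rem:compare}
Theorem 4.8 of \citet{hw} asserts these limits for $t\le t_0$ under two assumptions: that for such $t$ the rejection region is a finite union of intervals separated from zero, and that $q$ is uniformly continuous on two compact intervals. Their formulas for the limits are then those in \eqref{eq:limits}. Their statement leaves the bandwidth unspecified, and their proof lets $p\to\infty$ and then $h\to0$. Theorem \ref{thm:main} implies this iterated form too: for every $\gamma>0$,
\[
\lim_{h\to0}\limsup_{p\to\infty}\PP\big(|\FDP^{EB}(t)-\fdp^*(t)|+|\TPP^{EB}(t)-\tpp^*(t)|>\gamma\big)=0 .
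\]
Otherwise the probability would stay bounded away from zero along some $h_k\to0$ and increasing $p_k\ge k/h_k$, and these extend to a sequence satisfying \eqref{eq:h}.
\end{remark}

\begin{remark}
\label{rem:sharp}
The condition $ph\to\infty$ cannot be weakened. Let $\calK=\phi$, and suppose that $\phi(0)/(ph)\ge a>0$ along a subsequence. The $i$th summand alone gives $\hat q(\hb_i)\ge a$ whenever $\hb_i\neq0$. Since $\hat q_0\to q_0$ uniformly in probability, with probability tending to one the EB procedure selects every nonzero estimate in $\{q_0<ta/2\}$. For small $t$, on the other hand, $R_t\subseteq\{q_0\le t\sup q\}$ lies so far in the tails that $q\le a/4$ on it, and so $R_t\subseteq\{q_0\le ta/4\}$. By weak convergence, $\TPP^{EB}(t)$ then exceeds $\tpp^*(t)$ asymptotically by at least the integral of $q_1$ over $\{ta/4<q_0<ta/2\}$, which is positive for small $t$.
\end{remark}

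\section{Discussion}
\label{sec:discussion}

The savings over the original proof come from two places. First, the anti-concentration inequality, the union bound over active sets and the smoothing of indicators are not needed. Weak convergence handles every boundary point other than zero, and zero is handled by the consistency of $\hat\theta$, on which the procedure relies in any case. Second, conditional independence makes uniform convergence of $\hat q$ unnecessary. The error at a data point is bounded by a multiple of the integrated error, and the latter is controlled by the classical $L^1$ argument \citep{dg}. The passage from weak convergence to convergence of densities is a one-sided version of the converse to Scheff\'e's theorem \citep{boos}. Our last step, which compares the EB procedure with the oracle at two nearby thresholds, is the one used by \citet{hw}.

If one wants only the iterated limit of Remark \ref{rem:compare}, for a Lipschitz kernel, even Lemma \ref{lem:indep} can be skipped, by shortening their treatment of $\hat q$ as follows. For fixed $h$, Theorems \ref{thm:A} and \ref{thm:B} give
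\[
\hat q(x)=\frac1p\sum_{i=1}^p\calK_h(x-\hb_i)-\Big(1-\frac{\|\hb\|_0}{p}\Big)\calK_h(x)\toP(\calK_h*q)(x).
\]
The convergence is uniform on $J$, because the Lipschitz constant of $\hat q$ is bounded in $p$. Also $\calK_h*q\to q$ uniformly on $J$ as $h\to0$. This proves the iterated form of Proposition \ref{prop:kde}. It says nothing, however, about any specified sequence of bandwidths, such as $h=p^{-1/5}$.

As in \citet{hw}, the parameter $\lambda$ is fixed throughout. We do not treat data-driven choices of $\lambda$ or $h$.

\appendix

\section{Proofs}

\begin{proof}[Proof of Proposition \ref{prop:oracle}]
We have $q(x)/q_0(x)=L(u(x))$, where
\[
L(u)=\EE\exp\{(\Pi u-\Pi^2/2)/\tau^2\}.
\]
This function is finite, and it is strictly convex and unbounded because $\PP(\Pi\neq0)>0$. By strict convexity, $q_0/q$ takes each value at most twice. Hence $r$ is continuous and $\partial R_t$ is finite. By unboundedness, $R_t$ contains an interval, so $r(t)>0$.

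Choose $\Delta$ with $\PP(|\Pi|=\Delta)=0$. The only atom of $U$ is at zero, so \eqref{eq:port} applies to
\[
(R_t\cap J)\times\RR\qquad\text{and}\qquad(R_t\cap J)\times\{y:|y|>\Delta\}.
\]
The numbers of pairs $(\hb_i,\beta_i)$ in these sets differ from $|\hat\calS^*(t)|$ and $|\hat\calS^*(t)\cap\calS|$, respectively, by at most $N_\Delta+\#\{i:0<|\beta_i|\le\Delta\}$. By \eqref{eq:trim} and the law of large numbers, this bound divided by $p$ tends in probability to $e(\Delta)+\PP(0<|\Pi|\le\Delta)$. As $\Delta\to0$ this limit vanishes, while the probabilities of the two sets tend to $\PP(U\in R_t)=r(t)$ and $\PP(U\in R_t,\Pi\neq0)=\epsilon\,\tpp^*(t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:indep}]
Since $c\|\bX\|\le\sigma$, we may generate the noise as $\zeta=\zeta'+\bX W$, with independent
\[
\zeta'\sim\calN_n(0,\sigma^2\bI-c^2\bX\bX^\top),\qquad W\sim\calN_p(0,c^2\bI).
\]
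Let $s\in\{-1,0,1\}^p$ be a possible value of $\hat s$ and let $A$ be its support, so that $\bX_A$ has full column rank. Put
\[
Y^s=Y-\bX_AW_A,\qquad m^s=(\bX_A^\top\bX_A)^{-1}(\bX_A^\top Y^s-\lambda s_A).
\]
The vector $Y^s=\bX\beta+\zeta'+\bX_{A^c}W_{A^c}$ is independent of $W_A$. By the KKT conditions, a vector $b$ with $\sign(b)=s$ is the minimizer in \eqref{eq:lasso} if and only if
\[
\bX_A^\top(Y-\bX_Ab_A)=\lambda s_A\qquad\text{and}\qquad\|\bX^\top(Y-\bX_Ab_A)\|_\infty\le\lambda .
\]
The equation says that $b_A=m^s+W_A$, and then $Y-\bX_Ab_A=Y^s-\bX_Am^s$. Therefore
\[
\{\hat s=s\}=\big\{\|\bX^\top(Y^s-\bX_Am^s)\|_\infty\le\lambda\big\}\cap\bigcap_{i\in A}\big\{s_i(m_i^s+W_i)>0\big\},
\]
and on this event $\hb_A=m^s+W_A$. Given $Y^s$, the first event on the right is determined, and each of the others constrains a single $W_i$. So, given $Y^s$ and $\hat s=s$, the $\hb_i$ with $i\in A$ are independent $\calN(m_i^s,c^2)$ variables truncated to $\{x:s_ix>0\}$, and the remaining $\hb_i$ are zero. Let $\calG$ be generated by $\hat s$ and $Y^{\hat s}$.
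\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kde}]
Let $c=\sigma/(2+\delta^{-1/2})$. The event $c\|\bX\|\le\sigma$ has probability tending to one, so we may condition on it throughout without affecting any limit in probability. Apply Lemma \ref{lem:indep} given $(\bX,\beta)$, and add $(\bX,\beta)$ to $\calG$. Let $g_i$ be the conditional density of $\hb_i$ if $\hat s_i\neq0$, let $g_i=0$ otherwise, and put $\bar g=p^{-1}\sum_ig_i$. For $x>0$,
\begin{equation}
\label{eq:g}
g_i(x)\le1/x+1/c,\qquad g_i'(x)\le1/c^2 .
\end{equation}
Only the case $\hat s_i=1$ needs checking. If $m_i\le0$, then $g_i$ is a decreasing density on $(0,\infty)$, so $g_i'(x)\le0$ and $xg_i(x)\le1$. If $m_i>0$, truncation multiplies the normal density by a constant that is at most $2$, and $\phi,|\phi'|\le1/2$. The mirror image of \eqref{eq:g} holds for $x<0$.

\smallskip
{\em Step 1: the average density.} Fix $x,\gamma>0$. By \eqref{eq:g},
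\[
\bar g(x)\ge\frac1\gamma\int_x^{x+\gamma}\bar g-\frac\gamma{c^2}.
\]
The integral is the conditional expectation, given $\calG$, of the fraction of the $\hb_i$ lying in $[x,x+\gamma]$. By \eqref{eq:port} this bounded fraction tends in mean to $\int_x^{x+\gamma}q$, and hence so does its conditional expectation. Letting $p\to\infty$ and then $\gamma\to0$, we get $\EE(q(x)-\bar g(x))_+\to0$. The case $x<0$ is symmetric. Since $(q-\bar g)_+\le q$, dominated convergence and Theorem \ref{thm:B} give
\[
\EE\|\bar g-q\|_1=2\int\EE(q-\bar g)_++\EE\big(\|\hb\|_0/p-w\big)\longrightarrow0 .
\]

{\em Step 2: bias and variance.} Given $\calG$, the summands of $\hat q(x)$ are independent. Thus $\hat q(x)$ has conditional mean $(\calK_h*\bar g)(x)$ and conditional variance at most $p^{-1}(\calK_h^2*\bar g)(x)$, whose integral over $x$ is at most $\|\calK\|_2^2/(ph)$. Writing $|J|$ for the length of $J$, the Cauchy--Schwarz and triangle inequalities give
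\[
D_p:=\EE\int_J|\hat q-q|\le\|\calK\|_2\sqrt{\frac{|J|}{ph}}+\|\calK\|_1\,\EE\|\bar g-q\|_1+\|\calK_h*q-q\|_1 .
\]
The first term tends to zero by \eqref{eq:h}, the second by Step 1, and the third because $\calK_h$ is an approximate identity.

\smallskip
{\em Step 3: leaving one out.} Let $\hat q_{-i}$ be $\hat q$ with the $i$th summand, if any, deleted. The two differ everywhere by at most $\rho=\|\calK\|_\infty/(ph)$. Given $\calG$, the function $\hat q_{-i}$ is independent of $\hb_i$. Hence, by \eqref{eq:g},
\[
\EE\Big[\mathbf 1\{\hb_i\in J\}\,|\hat q(\hb_i)-q(\hb_i)|\Big]
\le\rho+\EE\int_Jg_i\,|\hat q_{-i}-q|
\le\rho+\Big(\frac1\Delta+\frac1c\Big)\big(D_p+|J|\rho\big).
\]
The right side does not depend on $i$ and tends to zero. Average over $i$ and apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<\Delta<1$ and $0<\gamma<t$. On the compact set $J$, the function $q$ is bounded away from zero and $q_0$ is bounded. So there is $\kappa>0$ such that, for $\hb_i\in J$,
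\[
|\hat q_0(\hb_i)-q_0(\hb_i)|\le\kappa\ \text{ and }\ |\hat q(\hb_i)-q(\hb_i)|\le\kappa
\quad\Longrightarrow\quad|T_i^{EB}-T_i^*|\le\gamma .
\]
By Theorem \ref{thm:B} and the joint continuity of $q_0$ in $(x,\tau,\theta)$, we have $\sup_J|\hat q_0-q_0|\toP0$. Together with Proposition \ref{prop:kde}, this shows that the two conditions on the left hold for all but $o_P(p)$ of the indices with $\hb_i\in J$.

When $|T_i^{EB}-T_i^*|\le\gamma$, the two procedures can disagree about $i$ only if $t-\gamma<T_i^*\le t+\gamma$. Therefore, by \eqref{eq:trim} and Proposition \ref{prop:oracle},
\begin{align*}
\frac{|\hat\calS^{EB}(t)\,\triangle\,\hat\calS^*(t)|}{p}
&\le\frac{N_\Delta+|\hat\calS^*(t+\gamma)|-|\hat\calS^*(t-\gamma)|}{p}+o_P(1)\\
&=e(\Delta)+r(t+\gamma)-r(t-\gamma)+o_P(1).
\end{align*}
Since $r$ is continuous, letting $\Delta,\gamma\to0$ proves the first assertion. It follows that both limits in Proposition \ref{prop:oracle} hold for $\hat\calS^{EB}(t)$ as well. Finally, $|\calS|/p\toP\epsilon$ and $r(t)>0$, so for either procedure
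\[
\TPP\toP\tpp^*(t),\qquad \FDP\toP1-\frac{\epsilon\,\tpp^*(t)}{r(t)}=\fdp^*(t). \qedhere
\]
\end{proof}

\end{document}
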